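\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{A hairy tree counterexample to Davies' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Kozma's theorem that a ratio of return
probabilities $p(x,x;t)/p(y,y;t)$ of lazy random walk can fail to
converge. The graph is the $3$-regular tree with some finite paths
attached.
\end{abstract}
\maketitle

The subject of this note is Kozma's counterexample \cite{K14} to the
graph version of a conjecture of Davies. We replace it with a tree, for
which the proof needs only the gambler's ruin formula and a geometric
series. At the end we show that the same argument applies to surfaces.
The result on graphs does not depend on that part.

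Let us recall the problem. Davies \cite[\S 5]{D97} conjectured that the
heat kernel $p$ of a connected Riemannian manifold always has the
\emph{strong ratio limit property} (SRLP): for all points $x$, $y$ and
$z$, the quotient
\[
\frac{p(x,y;t)}{p(z,z;t)}
\]
tends to a positive limit as $t\to\infty$. This is true when the only
positive harmonic functions are the constants
\cite[corollary 2.7]{ABJ02}. See \cite{P05} for other criteria.

The same question makes sense for a Markov chain, with $p(x,y;t)$ the
probability of going from $x$ to $y$ in $t$ steps. An example of Dyson
\cite[part I, \S 10]{C60} shows that an aperiodic chain can violate SRLP,
but it is not reversible. The natural counterpart of Davies' setting is
\emph{lazy random walk} on a weighted graph, which pauses with
probability $\frac12$ and otherwise crosses an edge at its current
position, chosen proportionally to its weight. Kozma proved that
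$p(x,x;t)/p(y,y;t)$ can fail to converge for this walk, on a connected
graph with bounded weights. We prove his theorem in the following form.

\begin{thm*}
There is a tree $G$, with all weights equal to $1$ and all degrees at
most $4$, and two adjacent vertices $x$ and $y$ of degree $3$, for which
lazy random walk satisfies
\begin{equation}\label{eq:main}
\liminf_{t\to\infty}\frac{p(x,x;t)}{p(y,y;t)}\le\frac13,
\qquad
\limsup_{t\to\infty}\frac{p(x,x;t)}{p(y,y;t)}\ge3.
\end{equation}
\end{thm*}

Kozma's graph consists of two halves which take turns imitating
$\mathbb{Z}^{3}$ and $\mathbb{Z}^{22}$. Its analysis uses Delmotte's heat
kernel bounds \cite{D99}, a lower bound on first return probabilities and
a regularity estimate in time. Recently Li \cite{L26} disproved the
conjecture for manifolds with a cylinder of bounded curvature whose ends
alternate in a similar way. That proof uses the Nash and Harnack
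inequalities, the parabolic maximum principle and Duhamel's formula. We
keep Kozma's plan, in which the two sides of the edge $(x,y)$ dominate in
turn, on scales chosen inductively. Like Li, we work at each stage with a
fixed model and then freeze a large piece of it.

What makes our proof short is that it never estimates the heat kernel at
any given time. We look only at the sum $\sum_t(t+1)p(x,x;t)$, which is a
squared $\ell^2$ norm of the Green function. This identity is classical,
and familiar from the study of intersections of random walks \cite{L91}.
It is also well known that a finite dead end delays the walker without
changing hitting probabilities. So a dead end adds to our sum an explicit
amount, proportional to its length. On the $3$-regular tree, a dead end
on the side of $x$ adds exactly $4$ times as much for $x$ as for $y$,
however far away it is. A long enough one therefore outweighs everything
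built before it.

\section{Proof}

Let $T$ be the $3$-regular tree and $d$ its graph distance. A \emph{hair}
of length $\ell$ rooted at $w\in T$ is a path which starts at $w$ and
consists of $\ell$ new edges and $\ell$ new vertices. We write $p_H$ for
the transition probabilities of lazy random walk on a graph $H$.

\begin{lem*}
Let $H$ be $T$ together with hairs of lengths $\ell_1,\dotsc,\ell_k$
rooted at $w_1,\dotsc,w_k$. Then for every
$u\in T\setminus\{w_1,\dotsc,w_k\}$,
\[
\sum_{t=0}^{\infty}(t+1)\,p_H(u,u;t)
=40+\frac{32}{3}\sum_{j=1}^{k}\ell_j\,4^{-d(u,w_j)}.
\]
\end{lem*}

\begin{proof}
Let $g(v,u)=\sum_{t\ge0}p_H(v,u;t)$ be the expected time spent at $u$ by
a walker starting from $v$. Reversibility gives $3g(u,v)=\deg(v)g(v,u)$,
so by the Markov property
\begin{equation}\label{eq:square}
\begin{split}
\sum_{t\ge0}(t+1)\,p_H(u,u;t)&=\sum_{r,s\ge0}p_H(u,u;r+s)\\
&=\sum_{v\in H}g(u,v)g(v,u)=\frac13\sum_{v\in H}\deg(v)\,g(v,u)^2.
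\end{split}
\end{equation}

To compute $g$, let $\bar v$ be the vertex of $T$ closest to $v$. The
hairs are finite, so if we erase from the walk started at $v$ all pauses
and all steps along hairs, what remains is simple random walk on $T$
started at $\bar v$. Until it hits $u$, its distance from $u$ goes up
with probability $\frac23$ and down with probability $\frac13$. By
gambler's ruin it hits $u$ with probability $2^{-d(u,\bar v)}$. In
particular, a walker at $u$ leaves at the next step and never returns
with probability $\frac12\cdot\frac12$. Hence $g(u,u)=4$ and
\[
g(v,u)=4\cdot2^{-d(u,\bar v)}.
\]

Thus (\ref{eq:square}) equals
$\frac{16}{3}\sum_{v\in H}\deg(v)\,4^{-d(u,\bar v)}$. With no hairs this
is
\[
16\Big(1+\sum_{n\ge1}3\cdot2^{n-1}\cdot4^{-n}\Big)=40.
\]
The $j$th hair adds $2\ell_j$ to the total degree of the vertices with
$\bar v=w_j$, and the formula follows.
\end{proof}

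\begin{proof}[Proof of the theorem]
Fix adjacent vertices $x,y\in T$. Let $(x_k,y_k)$ be $(x,y)$ for even $k$
and $(y,x)$ for odd $k$. We construct trees
$T=H_0\subset H_1\subset\dotsb$ and integers $1=n_1<n_2<\dotsb$, adding
one hair at a time.

Given $H_{k-1}$ and $n_k$, pick $w_k\in T$ with $d(x_k,w_k)=n_k$ and
$d(y_k,w_k)=n_k+1$. Let $H_k$ be $H_{k-1}$ with a hair of length $\ell_k$
rooted at $w_k$. By the lemma,
\[
\sum_{t=0}^{\infty}(t+1)\big(p_{H_k}(x_k,x_k;t)-3p_{H_k}(y_k,y_k;t)\big)
=C_k+\frac{32}{3}\Big(1-\frac34\Big)4^{-n_k}\ell_k,
\]
where the series converges absolutely and the real number $C_k$ does not
depend on $\ell_k$. Choose $\ell_k$ so that the right-hand side exceeds
$k$, and then choose $n_{k+1}>n_k$ so that
\begin{equation}\label{eq:partial}
\sum_{t<n_{k+1}}(t+1)\big(p_{H_k}(x_k,x_k;t)-3p_{H_k}(y_k,y_k;t)\big)>k.
\end{equation}

Let $G=\bigcup_kH_k$. The roots $w_k$ differ from each other and from $x$
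and $y$, so $G$ is a tree with the stated degrees. Every hair added after
step $k$ is rooted at distance at least $n_{k+1}$ from both $x$ and $y$,
and cannot be reached from them before time $n_{k+1}$. Hence
(\ref{eq:partial}) holds with $G$ in place of $H_k$. Taking $k$ even, we
see that the partial sums of
\[
\sum_{t}(t+1)\big(p_G(x,x;t)-3p_G(y,y;t)\big)
\]
are unbounded above, so infinitely many terms are positive. Taking $k$
odd gives the same with $x$ and $y$ exchanged. Since return probabilities
of a lazy walk never vanish, this proves (\ref{eq:main}).
\end{proof}

\begin{rem*}
The graph of \cite{K14} has polynomial volume growth, and this too can be
arranged. Replace $T$ by two copies of $\mathbb{Z}^5$ whose origins $x$
and $y$ are joined by an edge. Let $h$ be the probability that the walk
from $x$ hits $y$, so that $h<1$ by transience. As before, hairs rooted
away from $x$ and $y$ do not change $g(\cdot,x)$ and $g(\cdot,y)$, and
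these functions are constant on each hair. For $v$ in the copy containing
$x$ we have $g(v,y)=h\,g(v,x)$ and $g(v,x)\le C(1+|v|)^{-3}$
\cite[\S 1.5]{L91}, and symmetrically in the other copy. So both
functions are square summable, and the proof applies with any number in
$(1,h^{-2})$ in place of the factor $3$ in (\ref{eq:partial}). The hairs
add at most $r^2$ vertices to the ball of radius $r$ around $x$.
\end{rem*}

\section{Manifolds}

We now construct a complete surface, diffeomorphic to the plane, whose
heat kernel satisfies (\ref{eq:main}). In contrast to \cite{L26} we claim
no bound on the curvature. (That paper also has an example with one end,
in dimension $3$.) The tree is replaced by the hyperbolic plane and the
hairs by bumps in a conformal factor. For the basic properties of heat
kernels and Green functions used here, see \cite{G09}.

Let $d$, $\mu$ and $B(u,R)$ denote distance, area and discs in the
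hyperbolic plane. For a smooth function $\rho\ge1$, multiply the metric
tensor by $\rho$. The resulting surface is complete, with area element
$\rho\,d\mu$ and Laplacian $\rho^{-1}\Delta$. Hence its Green function,
and those of its subdomains, do not depend on $\rho$. Explicitly, let
$p_\rho$ be its heat kernel, let $q_\rho\le p_\rho$ be its Dirichlet heat
kernel in $B(u,R)$, and put $\gamma(r)=\frac1{2\pi}\log\coth(r/2)$. Then
for $v\ne u$,
\[
\int_0^\infty p_\rho(u,v;t)\,dt=\gamma(d(u,v)),\qquad
\int_0^\infty q_\rho(u,v;t)\,dt=\gamma(d(u,v))-\gamma(R),
\]
where in the second formula $v\in B(u,R)$.

We draw two conclusions. First, the computation (\ref{eq:square}) becomes
\begin{equation}\label{eq:square2}
\int_0^\infty t\,p_\rho(u,u;t)\,dt=\int\gamma(d(u,v))^2\rho(v)\,d\mu(v).
\end{equation}
This is finite for bounded $\rho$, because $\gamma$ has a logarithmic
singularity at $0$, $\gamma(r)\sim e^{-r}/\pi$ at infinity, and a circle
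of radius $r$ has length $2\pi\sinh r$. Second, Fatou's lemma as $v\to u$
gives $\int_0^\infty(p_\rho-q_\rho)(u,u;t)\,dt\le\gamma(R)$. If two
factors $\rho$ and $\sigma$ agree on $B(u,R)$ then $q_\rho=q_\sigma$, so
for every $N>0$,
\begin{equation}\label{eq:local}
\int_0^N t\,|p_\rho(u,u;t)-p_\sigma(u,u;t)|\,dt\le2N\gamma(R).
\end{equation}

Fix $x$ and $y$ with $d(x,y)=1$, and define $(x_k,y_k)$ as before. Since
$\gamma(r)^2/\gamma(r+1)^2\to e^2>3$, the geodesic through $x$ and $y$
passes through arbitrarily distant small discs on which
$\gamma(d(x_k,\cdot))^2>3\gamma(d(y_k,\cdot))^2$. Start from $\rho_0=1$
and $R_0=1$. At step $k$ take such a disc outside
$B(x,R_{k-1})\cup B(y,R_{k-1})$, and obtain $\rho_k$ by adding to
$\rho_{k-1}$ a multiple of a smooth nonnegative bump supported in it. By
(\ref{eq:square2}), if the multiple is large enough then for some finite
$N_k$,
\begin{equation}\label{eq:partial2}
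\int_0^{N_k}t\,\big(p_{\rho_k}(x_k,x_k;t)-3p_{\rho_k}(y_k,y_k;t)\big)\,dt>k.
\end{equation}
Finish the step by choosing $R_k>R_{k-1}+1$ with $8N_k\gamma(R_k)<1$.

The limit $\rho=\lim\rho_k$ agrees with $\rho_k$ on
$B(x,R_k)\cup B(y,R_k)$, and in particular is smooth. By
(\ref{eq:local}), replacing $\rho_k$ with $\rho$ changes the integral in
(\ref{eq:partial2}) by less than $1$. Hence
\[
\int_0^{N}t\,\big(p_{\rho}(x,x;t)-3p_{\rho}(y,y;t)\big)\,dt
\]
is unbounded above as a function of $N$. The integrand is absolutely
integrable on bounded intervals, by (\ref{eq:square2}) for $\rho_0$ and
(\ref{eq:local}) with $\sigma=\rho_0$. It must therefore be positive for
arbitrarily large $t$. The same holds with $x$ and $y$ exchanged, so
$p_\rho$ satisfies (\ref{eq:main}).

\end{document}
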